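\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\rr}{\mf{r}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Coadjoint orbits with invariant *-products]
{Coadjoint orbits with invariant *-products:\\
reductive and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all coadjoint orbits of reductive Lie groups which carry an
invariant $*$-product. On each of them we write such a product in terms of a
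Shapovalov pairing with values in the Moyal algebra. For reductive and for
nilpotent groups, an invariant $*$-product exists if and only if there is an
invariant connection. No bound on the orders of the bi-differential operators
is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Every symplectic manifold has a $*$-product in the sense of \cite{BFFLS}, but
a symmetry group of the manifold need not preserve any of them. If the group
preserves a connection, then Fedosov's construction \cite{F} gives an invariant
$*$-product. The converse was proved in \cite{Li} for Vey products and in
\cite{GR} for natural products, whose $n$-th term has order at most $n$ in each
argument. These proofs read the connection off the second term and depend on
the bound on its order. An action which preserves no $*$-product at all is
given in \cite{Tg}.

On coadjoint orbits one can hope for formulas. Alekseev and Lachowska \cite{AL}
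considered a graded Lie algebra $\g=\n_-\oplus\g_0\oplus\n_+$ and a nonsingular
character $\chi$ of $\g_0$. They showed that the inverse of the Shapovalov
pairing is an invariant $*$-product on the orbit of $\chi$. For $\g$ reductive,
this covers exactly the semisimple orbits. The construction is related to the
dynamical twists of \cite{DM} and \cite{EE}. Its convergence was studied in
\cite{S}, and it was adapted to truncated current algebras in \cite{CFRW}. As
for the other orbits of reductive groups, Pikulin and Tevelev \cite{PT} listed
those with an invariant connection. Astashkevich and Brylinski \cite{AB} found
that the graded equivariant product on the minimal orbit of a classical Lie
algebra other than $\mf{sp}_{2n}$ is not bi-differential.

In this paper we extend the formula of \cite{AL} to its largest possible range
for reductive groups. Let $\chi=s+e$ be the Jordan decomposition in the
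complexified Lie algebra. We prove (Theorem \ref{thm:red}) that the orbit of
$\chi$ has an invariant $*$-product, natural or not, if and only if the
following condition holds.
\begin{itemize}
\item[(C)] Every simple ideal of the centralizer of $s$ in which $e$ has a
nonzero component is isomorphic to some $\mf{sp}_{2n}$, $n\geq1$, and this
component lies in the minimal nilpotent orbit.
\end{itemize}
Under this condition the product is given by an explicit formula. It is a
special case of Theorem \ref{thm:formula}, which applies to any finite
dimensional graded Lie algebra and in which $\chi$ need not be a character.
The formula is close in spirit to \cite{DM}, \cite{EE} and \cite{AC}. Most of
the work goes into the necessity of (C).

By a different method we prove that a coadjoint orbit of a nilpotent group has
an invariant $*$-product if and only if it has an invariant connection (Theorem
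\ref{thm:nil}). Thus the naturality assumption of \cite{GR} can be removed for
orbits of both classes of groups. We do not know whether it can be removed for
all Lie groups.

\section{Preliminaries}
This Section fixes the notation and collects some standard local facts. All Lie
groups under consideration are finite dimensional.

\subsection{Invariant *-products}
Let $M=G/H$ be the coadjoint orbit of a connected group $G$ through
$\chi\in\g^*$, or a covering of it. For $x\in\g$, let $J_x$ be the corresponding
linear function on $M$. The Kirillov--Kostant--Souriau bracket
$P=\{\cdot,\cdot\}$ satisfies $\{J_x,J_y\}=J_{[x,y]}$, and $\g$ acts on
functions by the vector fields $X_x=\{J_x,\cdot\}$. A $*$-product is an
associative product
$$
\varphi*\psi=\varphi\psi+\sum_{n\geq1}\hbar^nB_n(\varphi,\psi),
\qquad B_1-B_1^t=P,
$$
where the $B_n$ are bi-differential operators of arbitrary orders.

Invariant bi-differential operators are the $H$-invariant elements of
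$(U\g/U\g\cdot\h)^{\otimes2}$, formed with the complexified Lie algebras, and
associativity is an algebraic equation on these elements \cite[Section 2]{AL}.
We therefore take $G$ complex and simply connected, and all functions
holomorphic. Call $(\g,\chi)$ \emph{quantizable} if there is an $\h$-invariant
solution. This is the same as a $\g$-invariant $*$-product on the germ of $M$ at
$\chi$, or a $G$-invariant one on the universal covering of $M$. An invariant
$*$-product on any covering of a real orbit makes the complexified pair
quantizable. Conversely, a solution invariant under the whole complex stabilizer
of $\chi$ gives an invariant $*$-product on the real orbit.

\subsection{Local facts}
Put $bT(\varphi,\psi)=T(\varphi)\psi+\varphi T(\psi)-T(\varphi\psi)$. For the
first three of the following facts see \cite{BFFLS}, \cite{Li}, \cite{G}.
\begin{itemize}
\item[(L1)] In a small Darboux chart, every $*$-product is equivalent, by a
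series of differential operators $1+\hbar T+\dots$, to the Moyal product.
\item[(L2)] A symmetric bi-differential Hochschild cocycle is locally of the
form $bT$, with $T$ a differential operator.
\item[(L3)] For a symplectic connection $\nabla$ put
$P^2_\nabla(\varphi,\psi)=P^{ij}P^{kl}\nabla_i\nabla_k\varphi\,
\nabla_j\nabla_l\psi$. The product with $B_1=\frac12P$ and
$B_2=\frac18P^2_\nabla$ is associative modulo $\hbar^3$. Symplectic connections
form an affine space over the cubic forms $\Gamma$ on $T^*M$. The operator
$P^2_{\nabla+\Gamma}-P^2_\nabla$ has total order at most $3$, and its symbol is a
fixed nonzero multiple of $\Gamma(\xi+\eta)-\Gamma(\xi)-\Gamma(\eta)$.
\item[(L4)] Let $x\mapsto c_x$ be a $1$-cocycle of $\g$ with values in germs of
functions at $\chi$. If $c_x(\chi)=0$ for all $x\in\h$, then $c_x=X_x\varphi$
for some germ $\varphi$.
\end{itemize}
To see (L4), solve the equation near $1\in G$ by the Poincar\'e lemma. The
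left-invariant derivative of $\varphi$ along $x\in\h$ is the constant
$\pm c_x(\chi)$, so $\varphi$ descends to $M$.

\subsection{Delta functions} \label{sec:delta}
Let $(q,w)$ be local coordinates, with $q=(q_1,\dots,q_r)$. Denote by $\delta(q)$
the class of $1/(q_1\cdots q_r)$ in the local cohomology of $\OO$ along
$\{q=0\}$. It generates a module over differential operators whose elements are
the finite sums $\sum\varphi_\beta(w)\partial_q^\beta\delta(q)$. We have
$q_i\delta(q)=0$, and a linear change of the $q_i$ divides $\delta(q)$ by its
determinant.

Suppose that a vector field acts diagonally on the coordinates, with weights
$\leq0$ on the $q_i$ and $\geq0$ on the $w_j$. Then $\delta(q)$ has the lowest
weight in this module, so every operator of negative weight kills it.

Now let $\{q=0\}$ and $\{q'=0\}$ be Lagrangian submanifolds which meet
transversally at $p$. The Grothendieck residue at $p$, taken with the Liouville
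volume form, pairs the two modules. We have
$\langle v',Av\rangle=\langle A^\dagger v',v\rangle$, where $A^\dagger$ is the
formal adjoint of a differential operator $A$, and
\begin{equation} \label{eq:res}
\langle\delta(q'),\varphi\,\delta(q)\rangle
=\pm\frac{\varphi(p)}{\det\{q_i,q'_j\}(p)} .
\end{equation}

\section{The Shapovalov pairing with noncommutative values}
Here we replace the character used in \cite{AL} by a quantized orbit of $\g_0$.

\subsection{The pairing and its inverse}
Let $\g=\oplus_{i\in\Z}\g_i$ be graded, and let $\n_\pm=\oplus_{\pm i>0}\g_i$.
Let $\chi\in\g_0^*\subset\g^*$ be \emph{nonsingular}, in the sense that
$\chi([\cdot,\cdot])$ is a nondegenerate pairing of $\n_+$ with $\n_-$. Let $G_0$
be the connected subgroup with Lie algebra $\g_0$, and let $M_0=G_0\chi=G_0/H$.
All points of $M_0$ are nonsingular. The stabilizer of $\chi$ in $\g$ is graded,
hence equal to $\h$. So $M=G/H=G\times_{G_0}M_0$ covers the orbit of $\chi$.

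We assume that $M_0$ has a $G_0$-invariant $*$-product $\star$ with unit $1$ and
with a quantum moment map. By the latter we mean a Lie homomorphism
$\mu:\g_0\to\hbar^{-1}A$, where $A=(\OO(M_0)[[\hbar]],\star)$, such that
$\hbar\mu(x)\equiv J_x$ modulo $\hbar$ and $[\mu(x),\varphi]_\star=X_x\varphi$. It
extends to a $G_0$-equivariant homomorphism $U\g_0\to A[\hbar^{-1}]$.

Let $\pi:U\g\to U\g_0$ be the projection along $\n_-U\g+U\g\,\n_+$, and let $S$ be
the antipode. Choose homogeneous bases of $\n_-$ and $\n_+$ with opposite
degrees. Let $x_k\in U\n_-$ and $y_k\in U\n_+$ be the corresponding PBW monomials,
of length $d_k$. The matrix
$$
\Sigma_{lk}=\mu\pi\big(S(y_l)x_k\big)\in A[\hbar^{-1}]
$$
is block diagonal with respect to the grading, with finite blocks.

\begin{proposition} \label{prop:inv}
The matrix $\Sigma$ has an inverse $F$ over $A[\hbar^{-1}]$, and
$F_{kl}\in\hbar^{\max(d_k,d_l)}A$.
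\end{proposition}

\begin{proof}
Reordering $S(y_l)x_k$ expresses its projection as a sum of products of iterated
brackets of degree zero. Each bracket uses at least one letter of $x_k$ and one
letter of $y_l$. Hence $\Sigma_{lk}\in\hbar^{-\min(d_k,d_l)}A$. For the same
reason, the entries $\hbar^d\Sigma_{lk}$ with $d_k=d_l=d$, taken modulo $\hbar$ at
$m\in M_0$, form the matrix of the $d$-th symmetric power of the nondegenerate
pairing $-m([\cdot,\cdot])$.

Thus the matrix $(\hbar^{d_k}\Sigma_{lk})$ has entries in $A$, and modulo $\hbar$
it is block triangular with invertible diagonal blocks. It is therefore
invertible over $A$, which gives $F_{kl}\in\hbar^{d_k}A$. The matrix
$(\hbar^{d_l}\Sigma_{lk})$ gives $F_{kl}\in\hbar^{d_l}A$ in the same way.
\end{proof}

\subsection{The formula}
We view functions on $M$ as $G_0$-invariant functions on $G\times M_0$. The
algebra $U\g$ acts in the first variable by left-invariant operators, and $\star$
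acts in the second.

\begin{theorem} \label{thm:formula}
The formula
\begin{equation} \label{eq:formula}
\varphi*\psi=\sum_{k,l}(x_k\varphi)\star F_{kl}\star(y_l\psi)
\end{equation}
defines a $G$-invariant $*$-product on $M$.
\end{theorem}

\begin{proof}
The pairing $\Sigma$ is $G_0$-equivariant, so the element
$\sum x_k\otimes F_{kl}\otimes y_l$ is $G_0$-invariant. Together with Proposition
\ref{prop:inv}, this shows that \eqref{eq:formula} is a power series of invariant
bi-differential operators on $M$ which starts with $\varphi\psi$.

Let $a,b\in U\g$. Write $b\equiv\sum x_jb_j$ modulo $U\g\,\n_+$, with
$b_j\in U\g_0$. Then $\pi(cb)=\sum\pi(cx_j)b_j$ for all $c\in U\g$. Taking
$c=S(y_l)$ gives $\mu(b_k)=\sum_lF_{kl}\star\mu\pi(S(y_l)b)$. Taking $c=a$ then
gives
\begin{equation} \label{eq:complete}
\mu\pi(ab)=\sum_{k,l}\mu\pi(ax_k)\star F_{kl}\star\mu\pi(S(y_l)b).
\end{equation}

Put $a^g=\Ad_{g^{-1}}a$, and define a function on $M$ by
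$\varphi_a(g,\cdot)=\mu\pi(a^g)$. Differentiation along $x\in\g$ replaces $a^g$ by
$[a^g,x]$. Since $\pi$ kills $\n_-U\g$ and $U\g\,\n_+$, we get
$$
x_k\varphi_a=\mu\pi(a^gx_k),\qquad y_l\varphi_b=\mu\pi(S(y_l)b^g).
$$
By \eqref{eq:complete}, $\varphi_a*\varphi_b=\varphi_{ab}$. So the associator of
\eqref{eq:formula} vanishes on the functions $\varphi_a$.

If $a$ has filtration degree $d$, then $\hbar^d\varphi_a$ reduces modulo $\hbar$ to
the symbol of $a$. Hence the lowest coefficient of the associator vanishes on all
polynomial functions. These have arbitrary jets at each point of $M$, so the
associator is zero. Finally, $[\varphi_x,\varphi_y]_*=\varphi_{[x,y]}$ for
$x,y\in\g$ gives $B_1-B_1^t=P$.
\end{proof}

\begin{remark}
If $\chi$ is a character, then $M_0$ is a point, $\mu=\chi/\hbar$, and
\eqref{eq:formula} is the product of \cite{AL}. The inverse of the matrix
$\pi(S(y_l)x_k)$ over a microlocalization of $U\g_0$ was constructed in
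\cite{EE}, where it is used to build a dynamical twist.
\end{remark}

\begin{example} \label{ex:C}
Let $\g$ be reductive and let $\chi=s+e$ satisfy (C). Choose a grading for which
$\g_0$ is the centralizer of $s$. Then $\chi$ is nonsingular, because $\ad\chi$ is
invertible on $\n_\pm$. The centralizer of $s$ in $G$ is connected, so $M$ is the
orbit itself. The orbit $M_0$ is a product of spaces
$(\C^{2n_i}\setminus0)/\pm1$, on which $G_0$ acts by linear symplectic maps. We
can take the Moyal product for $\star$ and $\mu(x)=J_x/\hbar$, since the $J_x$ are
polynomials of degree at most two. Thus \eqref{eq:formula} is an invariant
$*$-product on $M$.

If $e\neq0$, then $e$ is central in $\h$ and lies in $[e,\g]$. So $\h$ has no
invariant complement, and the theorem of \cite{AL} does not apply.
\end{example}

\section{Reductive groups}
In this Section we show that Example \ref{ex:C} exhausts the quantizable orbits.
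The center plays no role, so we take $\g$ semisimple and identify it with $\g^*$
by the Killing form $(\cdot,\cdot)$. Rescaling the form on the simple ideals does
not change nilpotent orbits. For the facts on nilpotent elements used below see
\cite{CM}.

\subsection{Restriction to Levi subalgebras}
The next statement is a version of hyperbolic localization \cite{Br} for
$*$-products.

\begin{proposition} \label{prop:restr}
Let $\gamma:\C^*\to H$ be a one-parameter subgroup, $\mf l$ its centralizer in
$\g$, and $\mf k=[\mf l,\mf l]$. Suppose that $\mf k\cap\h$ acts with trace zero on
each nonzero weight space of $\gamma$ in $\g/\h$. If $(\g,\chi)$ is quantizable,
then so is $(\mf k,\chi|_{\mf k})$.
\end{proposition}

\begin{proof}
We work with germs at $\chi$. Choose coordinates $(m,w,q)$ of zero, positive and
negative weights for $\gamma$. The fixed locus $M_0=\{w=q=0\}$ is the germ of the
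orbit of $\mf k$. In the module generated by $\delta(q)$, the lowest weight space
is $\mathcal L=\OO(M_0)\delta(q)$. Differential operators of weight zero preserve
$\mathcal L$ and act on it by differential operators in $m$.

In particular, $X_x\delta(q)=c_x\delta(q)$ for $x\in\mf k$, where $c$ is a cocycle
with values in $\OO(M_0)$. For $x\in\mf k\cap\h$, the number $\pm c_x(\chi)$ is the
trace of $x$ on the span of the $dq_i$, which is zero. By (L4), $\mathcal L$ has a
$\mf k$-invariant generator $u$.

Let $\mathcal A$ be the algebra of series of weight zero functions under the given
$*$-product. For $\varphi\in\mathcal A$, the operators $L_\varphi$ and $R_\varphi$ of
left and right multiplication act on $\mathcal L[[\hbar]]$. On functions of $m$
alone, the maps $\Theta:\varphi\mapsto L_\varphi u/u$ and
$\varphi\mapsto R_\varphi u/u$ are series of differential operators starting with
the identity. So both are invertible.

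It follows that evaluation at $u$ is a bijection from the image of
$L:\mathcal A\to\operatorname{End}\mathcal L[[\hbar]]$ to $\mathcal L[[\hbar]]$.
Indeed, it is surjective because $\Theta$ is. It is injective because $L_\varphi$
commutes with all $R_\psi$, and the vectors $R_\psi u$ fill $\mathcal L[[\hbar]]$.

The bijection is $\mf k$-equivariant, so it gives an invariant associative product
on $\OO(M_0)[[\hbar]]$. This product is
$(\varphi,\psi)\mapsto L_{\Theta^{-1}\varphi}(\psi u)/u$, hence it is
bi-differential. The homomorphism $\mathcal A\to\OO(M_0)[[\hbar]]$ reduces modulo
$\hbar$ to restriction. Therefore the new product deforms the usual one, and its
bracket satisfies $\{J_x,J_y\}=J_{[x,y]}$ for $x,y\in\mf k$.
\end{proof}

\subsection{The second order term on a nilpotent orbit}
Let $M$ be the orbit of a nilpotent element $e\neq0$. Choose an
$\mf{sl}_2$-triple $(e,h,f)$ and grade $\g$ by the eigenvalues of $\ad h$. Let $E$
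be the Euler field, $EJ_x=J_x$. The field $K=E+\frac12X_h$ vanishes at $e$ and is
diagonal in suitable local coordinates.

We call eigenvalues of $E$ \emph{degrees} and eigenvalues of $K$ \emph{weights}.
For $x\in\g_i$, the weights of $J_x$ and $X_x$ are $1+i/2$ and $i/2$. On invariant
operators degree and weight coincide, and each invariant operator is a finite sum
of homogeneous ones. The bracket $P$ has degree $-1$.

Two classes of orbits will be needed. The element $e$ is \emph{distinguished} if
$\h$ consists of nilpotent elements. In this case the grading is even and
$\h\subset\n_+$. The orbit is \emph{spherical} if a Borel subgroup has an open
orbit in it. In this case the invariant functions on the cotangent bundle of any
covering of $M$ Poisson commute \cite[\S25]{Ti}. The symbol of $E$ is one of them,
so every invariant symbol on a spherical orbit has degree zero.

\begin{lemma} \label{lem:Q}
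Suppose that $(\g,e)$ is quantizable, and that $e$ is distinguished or $M$ is
spherical. Then there is an invariant symmetric bi-differential operator $Q$ of
degree $-2$ on $M$ such that
\begin{equation} \label{eq:Q}
\varphi*\psi=\varphi\psi+\tfrac{\hbar}{2}\{\varphi,\psi\}+\hbar^2Q(\varphi,\psi)
\end{equation}
is associative modulo $\hbar^3$.
\end{lemma}

\begin{proof}
Write $B_1=\frac12P+\sum C_d$, with $C_d$ invariant and symmetric of degree $d$.
Let $1+\hbar T+\dots$ be an equivalence with the Moyal product near $e$. Then
$\sum C_d=bT$, and $X_x+\hbar[T,X_x]+\dots$ is a derivation of the Moyal product.
The Moyal commutator has no $\hbar^2$ term, so $[T,X_x]$ is a symplectic vector
field. Let $T_d$ be the component of $T$ of weight $d$. Then $C_d=bT_d$, and
$[X_x,T_d]$ is a symplectic vector field for all $x\in\g$.

Suppose that $M$ is spherical and $d\neq0$. If $T_d$ had order at least two, its
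principal symbol would be invariant of degree $d$. So its order is at most one.
Moreover, $T_d(1)$ is invariant of degree $d$, hence zero. Thus $C_d=0$ for
$d\neq0$.

Suppose that $e$ is distinguished and $d\geq-1$. Write $[X_x,T_d]=\{c_x,\cdot\}$.
Since $H^2(\g,\C)=0$, we can choose $c$ to be a cocycle. Taking components, we may
assume that $c_x$ has weight $d+1+i/2$ for $x\in\g_i$. For homogeneous $x\in\h$
this weight is positive, so $c_x(e)=0$. By (L4), $c_x=X_x\varphi$. Then the operator
$T_d-\{\varphi,\cdot\}$ is invariant, and its coboundary is $C_d$. After an invariant
equivalence we may therefore assume that $C_d=0$ for all $d\geq-1$.

In both cases no $C_d$ contributes to the degree $-2$ part of the associativity
equation at order $\hbar^2$. So the degree $-2$ component of $B_2$ makes
\eqref{eq:Q} associative modulo $\hbar^3$ on the universal covering of $M$. Such
operators form an affine space, stable under transposition and under the finite
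group of deck transformations. Averaging gives $Q$.
\end{proof}

\begin{proposition} \label{prop:sph}
If $(\g,e)$ is quantizable and $M$ is spherical, then $M$ has an invariant
connection.
\end{proposition}

\begin{proof}
By (L2) and (L3), locally $Q=\frac18P^2_\nabla+bT$. Suppose that $T$ has order
$r\geq4$ and principal symbol $\sigma$. The symbol of $Q$ of total order $r$ is
$\sigma(\xi)+\sigma(\eta)-\sigma(\xi+\eta)$, plus $\frac18P(\xi,\eta)^2$ if $r=4$.
Then $\sigma$ is invariant of degree $-2$, which is impossible. So $r\leq3$. By
(L3), there is a unique symplectic connection $\nabla$ for which
$Q-\frac18P_\nabla^2$ has total order at most two. By uniqueness it is globally
defined and invariant.
\end{proof}

\subsection{Distinguished orbits}

\begin{proposition} \label{prop:dist}
If $e$ is distinguished and $(\g,e)$ is quantizable, then $\g$ is a direct sum of
copies of $\mf{sl}_2$.
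\end{proposition}

We have no control over the order of $Q$. We get around this by testing
\eqref{eq:Q} on delta functions which $Q$ kills for weight reasons. Their supports
are familiar from the Toda lattice \cite{Ko}.

Put $n=\dim\n_+$, so that $\dim M=2n$, and let $N_\pm=\exp\n_\pm$. Choose homogeneous
bases $a_i$ of $\n_-$ and $b_i$ of $\n_+$, and set
$$
\Lambda=N_-e,\qquad q_i=J_{a_i}-(e,a_i),\qquad
\Lambda'=-N_+f,\qquad q'_i=J_{b_i}+(f,b_i).
$$
Both $\Lambda$ and $\Lambda'$ are free orbits, and both contain the point
$$
p=e+h-f=\exp(-\ad f)\,e=-\exp(-\ad e)\,f .
$$
The $q_i$ vanish on $\Lambda\subset e+\g_{\leq0}$, and their Hamiltonian fields form
a frame of its tangent bundle. So $\Lambda$ is Lagrangian and is locally defined by
$q=0$. The same holds for $\Lambda'\subset-f+\g_{\geq0}$ and $q'$.

The intersection at $p$ is transversal. Indeed, a common tangent vector lies in
$\g_0$ and is orthogonal to the centralizer $\exp(-\ad f)\h$ of $p$. By
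$\mf{sl}_2$-theory this centralizer projects onto $\g_0$, so the vector is zero.
Hence, for $g\in G_0$ near $1$, the manifolds $g\Lambda$ and $\Lambda'$ meet near $p$
in a single point, which has the form
$$
p(g)=ge+z(g)-f,\qquad z(g)\in\g_0 .
$$
Define the algebraic functions
$$
D(g)=\det\big(p(g),[a_i,b_j]\big),\qquad W(g)=\big(h,p(g)\big).
$$
For $x\in\g_0$, let $\partial_x$ be the derivative along $g\mapsto\exp(tx)g$. Let
$\Delta=\sum\partial_{x_i}\partial_{x^i}$, where $x_i$ and $x^i$ are dual bases of
$\g_0$. Let $2\rho_\n$ be the trace of $\g_0$ on $\n_+$. We identify characters of
$\g_0$ with central elements.

\begin{lemma} \label{lem:char}
Under the assumptions of Proposition \ref{prop:dist}, there is a character $\nu$ of
$\g_0$ such that $\partial_xD=\nu(x)D$ for all $x\in\g_0$. It satisfies $\nu(h)=n$.
\end{lemma}

\begin{proof}
Consider $u=\delta(q)$ along $\Lambda$ and $u'=\delta(q')$ along $\Lambda'$. The group
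$N_-$ acts unipotently on the span of the $q_i$, so it fixes $u$. Likewise $N_+$
fixes $u'$.

The $q_i$ have weights $\leq0$. They can be completed to coordinates at $e$ by
functions $J_x$ with $x\in\g_{\geq0}$, which have positive weights. By Section
\ref{sec:delta}, an operator on $M$ of negative weight kills $u$ near $e$. Since
$\Lambda$ is connected, it kills $u$ everywhere. This applies to $Q(1,\cdot)$ and to
$Q(J_x,\cdot)$ for $x\in\g_{\leq0}$. By invariance of $Q$, these operators also kill
$v=gu=\delta(gq)$ for $g\in G_0$. The same argument with $E-\frac12X_h$ shows that
the adjoints of $Q(1,\cdot)$ and of $Q(J_y,\cdot)$, $y\in\g_{\geq0}$, kill $u'$. Here
we use that taking adjoints preserves weights, the Liouville form being
homogeneous.

Let $L$ and $R$ denote left and right multiplication for \eqref{eq:Q}, modulo
$\hbar^3$. For $x,y\in\g_0$ we obtain
\begin{gather*}
L_{gq_i}v=0,\qquad L^\dagger_{q'_i}u'=0,\qquad L_1^\dagger u'=u',\\
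R_{J_x}v=(J_x-\tfrac\hbar2X_x)v,\qquad
L_{J_y}^\dagger u'=(J_y-\tfrac\hbar2X_y)u'.
\end{gather*}
The functions $gq_i,q'_i$ are coordinates at $p(g)$. So, order by order in $\hbar$,
we can write
$$
J_y=c+\sum\varphi_i*(gq_i)+\sum q'_i*\psi_i,\qquad c\in\C[\hbar]/\hbar^3,
$$
near this point. Thus $\langle L_{J_y}^\dagger u',w\rangle=c\langle u',w\rangle$ for
every $w$ killed by the $L_{gq_i}$. Since $L$ and $R$ commute, we can take $w=v$ and
$w=R_{J_x}v$. Eliminating $c$ gives
$$
\langle L_{J_y}^\dagger u',R_{J_x}v\rangle\,\langle u',v\rangle
=\langle L_{J_y}^\dagger u',v\rangle\,\langle u',R_{J_x}v\rangle
\pmod{\hbar^3}.
$$
The coefficient of $\hbar^2$ is
$$
\langle u',X_yX_xv\rangle\,\langle u',v\rangle
=\langle u',X_yv\rangle\,\langle u',X_xv\rangle .
$$
For the function $I(g)=\langle u',gu\rangle$ this says that
$\partial_x\partial_y\log I=0$. By \eqref{eq:res},
\begin{equation} \label{eq:I}
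I(g)=\pm\det(g|_{\n_+})/D(g).
\end{equation}
So $\nu(y)=\partial_y\log D$ is constant, and therefore vanishes on commutators.

Finally, $p(\exp th)=e^t\exp(th/2)\,p$. The polynomial $\det(\,\cdot\,,[a_i,b_j])$ is
$G_0$-invariant and homogeneous of degree $n$. Hence $\nu(h)=n$.
\end{proof}

\begin{lemma} \label{lem:W}
Under the same assumptions, the function $W$ satisfies
\begin{equation} \label{eq:W}
\partial_hW=W,\qquad \sum\partial_{x_i}W\,\partial_{x^i}W=2(ge,f),\qquad
\Delta W=\partial_\nu W .
\end{equation}
\end{lemma}

\begin{proof}
Write $p$ and $z$ for $p(g)$ and $z(g)$. Since $p$ stays in $g\Lambda$ and in
$\Lambda'$, we have $\partial_xp=[x+\xi_-,p]=[\xi_+,p]$ for some $\xi_\pm\in\n_\pm$.
Pairing with $h$ gives
$$
\partial_xW=-2(\xi_-,p)=2(\xi_+,p).
$$
The element $x+\xi_--\xi_+$ commutes with the nilpotent element $p$, so it is
orthogonal to $p$. Hence $\partial_xW=(z,x)$. This gives the first equation, and
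the second one is $(p,p)=0$.

For the third, note that $\sum J_{x^i}X_{x_i}=0$ on $M$ when the sum runs over dual
homogeneous bases of the whole of $\g$. Apply this identity to $v=gu$ and pair with
$u'$. The terms with $x_i\in\n_-$ vanish. For $x_i\in\n_+$ we write
$J_{x^i}X_{x_i}=X_{x_i}J_{x^i}-J_{[x_i,x^i]}$ and use $X_{x_i}u'=0$. These terms add
up to $-2\rho_\n(z)I$. The terms with $x_i\in\g_0$ give
$\sum\partial_{x_i}\big((z,x^i)I\big)$. By \eqref{eq:I} and Lemma \ref{lem:char},
$\partial_x\log I=(2\rho_\n-\nu)(x)$. Therefore $\Delta W=\nu(z)=\partial_\nu W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dist}]
We compute $\nu$ from the behavior of \eqref{eq:W} at infinity. Choose a maximal
torus of $G_0$ and simple roots $\alpha_i$ of $\g$ such that $h$ is dominant. Then
$\alpha_i(h)\in\{0,2\}$. Let $\rho_0$ be the half-sum of the positive roots of
$\g_0$. On the big cell $U_-\times(\text{torus})\times U_+$ of $G_0$, with torus
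coordinate $t$, the Casimir operator is
$$
\Delta=\Delta_{\rm tor}+2\sum_\beta t^{-\beta}D^-_\beta D^+_\beta,
\qquad \Delta_{\rm tor}\,t^\sigma=(\sigma,\sigma+2\rho_0)\,t^\sigma .
$$
Here $\beta$ runs over the positive roots of $\g_0$, and $D_\beta^\pm$ are vector
fields on $U_\pm$. The left hand side of the second equation in \eqref{eq:W} is
$\frac12\Delta(W^2)-W\Delta W$.

The $\g_0$-module $\g_2$ is a sum of irreducible modules whose lowest weights are
the $\alpha_i$ with $\alpha_i(h)=2$. Fix such an $i$, and let $\alpha$ be the highest
weight of the corresponding module. Order the rational span of the roots by an
injective $\mathbb Q$-linear real function which is positive on the simple roots
and is much larger on $\alpha_i$ than on the others. Then $\alpha$ is the largest
weight of $\g_2$. Since $G_0e$ is dense in $\g_2$, the element $e$ has a nonzero
component in each irreducible summand, and the same is true for $f\in\g_{-2}$. So
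the coefficient of $t^\alpha$ in $(ge,f)$ is a nonzero function on
$U_-\times U_+$, and $\alpha$ is the leading exponent of $(ge,f)$.

Consider the field of Hahn series $\sum c_\sigma t^\sigma$ with decreasing rational
exponents and with coefficients in an algebraic closure of $\C(U_-\times U_+)$. It
is algebraically closed and contains $\C(G_0)$, so we can embed $\C(G_0)(W)$ in it.
Derivations extend uniquely to algebraic extensions. Hence the equations
\eqref{eq:W} hold with termwise differentiation.

Let $c\,t^\sigma$ be the leading term of $W$. The first equation gives
$\sigma(h)=1$. As $\sigma$ is rational, it follows that $(\sigma,\sigma)>0$. The left
hand side of the second equation then has leading term
$(\sigma,\sigma)c^2t^{2\sigma}$, so $\sigma=\alpha/2$. The third equation gives
$(\sigma,\sigma+2\rho_0)=(\sigma,\nu)$, that is,
$\nu(\alpha^\vee)=1+2\rho_0(\alpha^\vee)$.

The longest element of the Weyl group of $\g_0$ takes $\alpha$ to $\alpha_i$, fixes
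$\nu$ and changes the sign of $\rho_0$. Put $m_i=-\rho_0(\alpha_i^\vee)\geq0$. Since
$\rho_\n+\rho_0$ is the half-sum of the positive roots of $\g$, we have
$$
\nu(\alpha_i^\vee)=1+2m_i,\qquad \rho_\n(\alpha_i^\vee)=1+m_i .
$$
Both $\nu$ and $\rho_\n$ vanish on the coroots of $\g_0$. The element $h$ is dominant
and has a nonzero component in each simple ideal, so $h=\sum c_i\alpha_i^\vee$ with
all $c_i>0$. Therefore
$$
\sum_{k\geq1}\dim\g_{2k}=\nu(h)
=\sum_{k\geq1}k\dim\g_{2k}+\sum_{\alpha_i(h)=2}c_im_i .
$$
This forces $\g_4=0$ and $m_i=0$ whenever $\alpha_i(h)=2$. So a node of the Dynkin
diagram labelled $2$ is adjacent neither to a node labelled $2$ nor to a node
labelled $0$. Every connected component has a node labelled $2$, and is thus a
single node.
\end{proof}

\subsection{The classification}
We need two published results. By Panyushev \cite{Pa}, a nilpotent orbit is
spherical if and only if it contains a sum of root vectors of pairwise orthogonal
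simple roots. By Pikulin and Tevelev \cite{PT}, an orbit of a complex reductive
group has an invariant linear connection if and only if it satisfies (C).

\begin{theorem} \label{thm:red}
Let $M$ be the coadjoint orbit through $\chi$ of a connected real or complex Lie
group with reductive Lie algebra. The following are equivalent.
\begin{enumerate}
\item $M$ has an invariant $*$-product.
\item Some covering of $M$ has a $\g$-invariant $*$-product.
\item $\chi$ satisfies condition {\rm (C)}.
\item $M$ has an invariant connection.
\end{enumerate}
When these hold, an invariant $*$-product is given by formula \eqref{eq:formula},
with $\star$ the Moyal product.
\end{theorem}

\begin{proof}
Example \ref{ex:C} gives the formula and shows that (3) implies (1). Clearly (1)
implies (2). By \cite{PT}, (3) implies (4); for a real orbit one takes the real part
of the complex connection. By \cite{F}, (4) implies (1).

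Assume (2), so that $(\g,s+e)$ is quantizable. We may suppose that $e\neq0$. Apply
Proposition \ref{prop:restr} to a generic one-parameter subgroup of the center of
the centralizer of $s$. Then $\mf k$ is the semisimple part of this centralizer. The
nonzero weight spaces of $\g/\h$ are $\mf k$-modules, so the trace condition holds.
Thus $(\mf k,e)$ is quantizable.

Apply the Proposition again, now to $(\mf k,e)$ and a generic one-parameter subgroup
of a maximal torus of the stabilizer of $e$. We obtain the semisimple part $\mf k'$
of a Levi subalgebra of $\mf k$, in which $e$ is distinguished. The centralizer of
$e$ in $\mf k'$ consists of nilpotent elements, so the trace condition holds again.
By Proposition \ref{prop:dist}, $\mf k'$ is a sum of copies of $\mf{sl}_2$.

Hence $e$ is conjugate to a sum of root vectors of pairwise orthogonal simple roots
of $\mf k$, and its orbit in $\mf k$ is spherical by \cite{Pa}. By Proposition
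\ref{prop:sph} this orbit has an invariant connection. Now \cite{PT}, applied to
$(\mf k,e)$, gives (3).
\end{proof}

\begin{example}
The conjugacy class of a matrix in $\mf{gl}_n(\C)$ has an invariant $*$-product if
and only if every eigenvalue with a nontrivial Jordan block has algebraic
multiplicity two. Among the nonzero nilpotent orbits of complex simple Lie algebras,
only the minimal orbits of $\mf{sp}_{2n}$, $n\geq1$, have one.
\end{example}

\section{Nilpotent groups}
For a nilpotent group we degenerate the given $*$-product until its isotropy
algebra becomes reductive. The connection is then recovered by a formal version of
Luna's slice argument \cite{Lu}.

\subsection{Degenerations}
A \emph{model} on a vector space $V$ is a pair $B=(B_1,B_2)$ of bi-differential
operators with polynomial coefficients which defines an associative product modulo
$\hbar^3$, and whose Poisson bi-vector $B_1-B_1^t$ is nondegenerate at $0$. We say
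that $B$ \emph{degenerates} to $B'$ if there is a polynomial automorphism $\Phi_t$ of
$V$ over $\C[t^{\pm1}]$, fixing $0$, such that $\Phi_tB=B'+O(t)$. This relation is
transitive: one composes $\Phi'_t$ with $\Phi_{t^m}$ for large $m$.

Let $\g$ be nilpotent and $\h$ a subalgebra. Call a complement $V$ to $\h$
\emph{adapted} to a central series if each term of the series is the sum of its
intersections with $V$ and $\h$. Then $v\mapsto\exp(v)H$ is an isomorphism of
varieties $V\to G/H$. In this chart, the Taylor coefficients of the fields $X_x$ are
universal polynomials in the structure constants of $\g$.

\begin{lemma} \label{lem:deg}
An invariant model on $G/H$ degenerates to a left-invariant model $B^0$ on a
nilpotent group, written in exponential coordinates, such that the group
$R\subset GL(V)$ preserving $B^0$ and the Lie bracket is reductive.
\end{lemma}

\begin{proof}
Suppose that $\h\neq0$. Take $V$ adapted to the lower central series $\g^j$, and take
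$x\neq0$ in the last nonzero intersection $\h\cap\g^j$. Then $[x,\g]\subset V$ and
$[x,\h]=0$. So $\ad x$ is a nilpotent element of $\mf{sl}(V)$, and $X_x$ is the
corresponding linear field. It annihilates both $B$ and the bracket of
$\g=\h\oplus V$.

If $\ad x\neq0$, include it in an $\mf{sl}_2$-triple of $\mf{sl}(V)$, with
one-parameter subgroup $\gamma$. Vectors killed by $\ad x$ have only nonnegative
weights. Hence $B$ and the bracket have limits under $\gamma(t)$ as $t\to0$. The
limit bracket is nilpotent, $\h$ is a subalgebra for it, and $V$ is adapted to the
limit of the central series. The limit of $B$ is invariant. It is a model because
$SL(V)$ preserves the Pfaffian of the bi-vector at $0$. Since $\ad x$ has weight two,
$x$ is central in the limit.

So in any case we may assume that $x$ is central, and divide by it. By induction we
reach $\h=0$. By the Hilbert--Mumford theorem \cite{Ke}, a further one-parameter
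subgroup takes the pair formed by the bracket and the model to a pair with closed
$SL(V)$-orbit. The stabilizer of this pair is reductive by Matsushima's theorem. It
equals $R$, because $R$ preserves the symplectic form at $0$.
\end{proof}

\subsection{Symmetries of the limit}
Let $B^0$ and $R$ be as in Lemma \ref{lem:deg}. Let $\n$ be the Lie algebra of
infinitesimal left translations, which we identify with $V$, and let $\rr$ be the
Lie algebra of $R$. The symplectic form $\omega$ on $V$ is an $\rr$-invariant
$2$-cocycle of $\n$.

\begin{lemma} \label{lem:split}
There is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_k$ with
$\rr=\rr_0\oplus\mf{sp}(V_1)\oplus\dots\oplus\mf{sp}(V_k)$, where
$\rr_0\subset\mf{sp}(V_0)$ has no elements of rank one. The $V_i$ with $i\geq1$ are
central in $\n$, and $[\n,\n]\subset V_0$.
\end{lemma}

\begin{proof}
The elements of rank one generate an ideal of $\rr$. Decompose $V$ into irreducible
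modules over this ideal, and let $V_1,\dots,V_k$ be the nontrivial ones. An element
of rank one is nonzero on exactly one summand. So the ideal is a direct sum of
algebras each acting on a single $V_i$, and each $V_i$ is orthogonal to the other
summands. An irreducible subalgebra of $\mf{sp}(V_i)$ generated by elements of rank
one is the whole of $\mf{sp}(V_i)$ \cite[Lemme 5.11]{De}. The complementary ideal
$\rr_0$ acts on $V_i$ by scalars, hence by zero.

Invariance of the bracket under the $\mf{sp}(V_i)$, together with nilpotency, gives
$[V_0,V_0]\subset V_0$ and $[V_i,V_j]=0$ for $i\neq j$. It also gives
$[a,b]=\omega(a,b)c_i$ for $a,b\in V_i$, $i\geq1$, with $c_i\in V_0$. The cocycle
identity shows that $\omega(c_i,V_0)=0$, so $c_i=0$.
\end{proof}

\begin{proposition} \label{prop:sym}
The polynomial vector fields preserving $B^0$ are exactly those in $\rr\oplus\n$.
\end{proposition}

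\begin{proof}
Suppose that there are others. The action of $\n$ on polynomial fields is locally
finite and nilpotent. So there is a symmetry $Y\notin\rr\oplus\n$ with
$[Y,\n]\subset\rr\oplus\n$. Write $[Y,a]=Da+\phi(a)$, with $Da\in\n$ and
$\phi(a)\in\rr$. The Jacobi identity gives
\begin{equation} \label{eq:phi}
\phi([a,b])=0,\qquad D[a,b]=[Da,b]+[a,Db]+\phi(a)b-\phi(b)a .
\end{equation}
Since $\rr_0$ acts semisimply on $V_0$, it has no nonzero ideal consisting of
nilpotent operators.

Take $b\in V_i$ with $i\geq1$ in \eqref{eq:phi}. For $a\in V_j$ with $j\neq i$, the
$V_i$-component gives $\phi(a)b=0$. For $a\in V_0$ we then get $\phi(b)a=[a,Db]$. The
inner derivations lying in $\rr_0$ form an ideal of nilpotent operators, so $\phi(b)$
vanishes on $V_0$. For $a\in V_i$ we get $\phi(a)b=\phi(b)a$. Thus $\phi$ is the sum
of a map $\phi_0:V_0\to\rr_0$ and of maps $\phi_i:V_i\to\mf{sp}(V_i)$ which are given
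by cubic forms on $V_i$.

We claim that $\phi_0=0$. Let $\mf m=\oplus_{j<0}\mf m_j$ be the graded Lie algebra
associated with the lower central series of $V_0$. It is isomorphic to $V_0$ as an
$\rr_0$-module. Let
$\mf t=\mf m\oplus\rr_0\oplus\mf t_1\oplus\cdots$ be the Tanaka prolongation of
$(\mf m,\rr_0)$, so that $\mf t_1$ is the space of degree one derivations
$\mf m\to\mf m\oplus\rr_0$. By \eqref{eq:phi} and induction, the $V_0$-block of $D$
maps each term of the lower central series to the preceding one. Again by
\eqref{eq:phi}, the maps induced by $\phi_0$ on $\mf m_{-1}$ and by $D$ on $\mf m_j$,
$j\leq-2$, define an element of $\mf t_1$. So it suffices to show that
$[\mf t_1,\mf m_{-1}]=0$.

The criterion of Tanaka and Spencer (\cite[\S11]{Ta}, see also \cite{DR}) states that
$\mf t$ is finite dimensional unless $\rr_0$ has an element of rank one which
vanishes in degrees $\leq-2$. So $\dim\mf t<\infty$. Choose a graded Levi subalgebra
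$\mf s$ of $\mf t$, and let $\epsilon\in\mf s\cap\rr_0$ be its grading element. The
grading derivation of $\mf t$ minus $\ad\epsilon$ is semisimple and commutes with
$\mf s$. On each of its eigenspaces $\ad\epsilon$ has trace zero, and the intersection
with $\mf m$ collects the lowest eigenvalues of $\ad\epsilon$. So the trace on this
intersection is $\leq0$. If $\epsilon\neq0$, it is negative for the eigenspace
containing $\mf s$. But $\epsilon\in\mf{sp}(V_0)$ has trace zero on $\mf m$. Hence
$\epsilon=0$, and $\mf t_1$ lies in the radical of $\mf t$. Then
$[\mf t_1,\mf m_{-1}]$ is an ideal of $\rr_0$ consisting of nilpotent operators, so it
is zero. This proves the claim.

For $i\geq1$, let $Y_i$ be the field on $V_i$ with cubic Hamiltonian for which
$[Y_i,a]=\phi_i(a)$. The field $Y-\sum Y_i$ normalizes $\n$, so it is the sum of an
element of $\n$ and of the linear field of a derivation. The $\mf{sp}(V_i)$-module
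$S^3V_i$ does not occur in $\n\oplus\mf{gl}(V)$. Hence each $Y_i$ preserves $B^0$.

The operators $B^0_1,B^0_2$ preserve functions on $V_i$, since these are the
invariants of the complementary ideal of $\n$. On such functions they are invariant
under translations and under $Sp(V_i)$. So they are polynomials in the constant
bi-vector $P$ of $V_i$. A polynomial in $P$ is a Hochschild cocycle only if its degree
is at most one. Thus associativity gives $B^0_1=\frac12P+c$ and
$B^0_2=\frac18P^2+c'P+c''$. By (L3), the field $Y_i$ preserves the flat connection of
$V_i$, and so $Y_i=0$. Therefore $Y\in\rr\oplus\n$, a contradiction.
\end{proof}

\subsection{Invariant connections}

\begin{theorem} \label{thm:nil}
A coadjoint orbit of a connected real or complex nilpotent Lie group has an invariant
$*$-product if and only if it has an invariant connection.
\end{theorem}

\begin{proof}
An invariant connection gives an invariant $*$-product by \cite{F}. Conversely, an
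invariant $*$-product gives an invariant model $B$ on the complex orbit. By Lemma
\ref{lem:deg} there is a degeneration $\Phi_tB=B^0+O(t)$.

Let $\mathcal V$ be the space of polynomial vector fields vanishing at $0$, and let
$\mathcal S$ be the space of pairs of bi-differential operators with polynomial
coefficients. Both are locally finite $R$-modules, so there are $R$-stable
decompositions
$$
\mathcal V=\rr\oplus\mathcal V',\qquad
\mathcal S=(\mathcal V'\cdot B^0)\oplus\mathcal S' .
$$
By Proposition \ref{prop:sym}, the map $Y\mapsto Y\cdot B^0$ is injective on
$\mathcal V'$. We apply to $\Phi_tB$ successive transformations $\exp(t^jY_j)$, with
$Y_j\in\mathcal V'$ and $j=1,2,\dots$, to bring it to an element
$B^t\in B^0+t\mathcal S'[[t]]$.

Suppose that $r+Y$ annihilates $B^t$, where $r\in\rr[[t]]$ and
$Y\in\mathcal V'[[t]]$. Then $Y\cdot B^t=-r\cdot B^t$ lies in $\mathcal S'[[t]]$. So
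the lowest coefficient of $Y$ takes $B^0$ into $\mathcal S'$, which forces $Y=0$.

For $x\in\h$, the transform of $X_x$ lies in $\mathcal V((t))$ and annihilates $B^t$.
By the above, it is linear. We have thus found formal coordinates at $\chi$, defined
over $\C((t))$, in which $\h$ acts linearly. Their flat connection gives an
$\h$-fixed $\C((t))$-point of the affine space of Christoffel symbols at $\chi$. The
fixed point equations are inhomogeneous linear equations over $\C$, so they have a
complex solution. For a real orbit they have real coefficients, and so a real
solution. Stabilizers in a simply connected nilpotent group are connected. Hence the
solution extends to an invariant connection on the orbit.
\end{proof}

\begin{example}
Let $\g$ be spanned by the functions $1,p,q,q^2,\dots,q^k$ on the symplectic plane,
so that the plane is a coadjoint orbit. For $k\leq2$ the Moyal product is invariant.
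For $k\geq3$ the Hamiltonian field of $q^3$ has zero $1$-jet at the origin, so it
preserves no connection. Hence there is no invariant $*$-product.
\end{example}

\begin{remark}
Theorems \ref{thm:red} and \ref{thm:nil} suggest that an invariant $*$-product on a
coadjoint orbit of any Lie group forces an invariant connection. Our arguments do not
prove this. Lemma \ref{lem:deg} rests on an element $x\neq0$ of $\h$ with
$[x,\g]\cap\h=0$, and such an element need not exist in general.
\end{remark}

\end{document}
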